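\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Second-sound edge waves and the critical exponent of the superfluid
fraction at any temperature below $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the critical exponent $\beta$ of the superfluid fraction,
$\rho_s/\rho\propto(1-T/T_c)^{2\beta}$, is determined by the two-fluid
spectrum of a trapped unitary Fermi gas at any single temperature below
$T_c$. The fully coupled Landau equations have second-sound waves bound to
the surface of the superfluid core, with frequencies proportional to
$k^{1-\beta}$ at large wave number $k$. These waves persist under weak heat
conduction. The derivation rests on an explicit bound for the coupling
between the two sounds, valid for every trap shape, temperature and mode.
Near $T_c$ the same bound gives the exact form of the two laws that Hu and
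Liu [arXiv:1310.3559] obtained by neglecting this coupling. The power
$(1-T/T_c)^{\beta-1/2}$ and the factor $1/\sqrt{2\beta+1}$ survive, but
their frequency and velocity must both be divided by $\sqrt{c_p/c_v}$.
\end{abstract}

\maketitle

\section{Introduction}

A superfluid at nonzero temperature moves as two interpenetrating fluids,
with densities $\rho_s$ and $\rho_n$ \cite{Landau}. At the transition the
superfluid fraction vanishes as $(1-T/T_c)^{2\beta}$. Mean-field theory
gives $\beta=1/2$, while liquid helium has $\beta\simeq1/3$. The unitary
Fermi gas is expected to share the helium value, and a measurement of
$\beta$ would test this universality. In this paper we show that $\beta$
can in principle be obtained without bringing the gas close to $T_c$. A
trapped cloud always contains a critical layer, at the surface of its
superfluid core, and this layer guides waves.

The natural probe of $\rho_s$ is second sound, which has been observed in
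the unitary gas in an elongated trap \cite{Sidorenkov} and in boxes
\cite{Li,Yan}. In Ref.~\cite{Yan}, residual inhomogeneity and finite size
prevented a measurement of critical exponents. For harmonic traps, Hu and
Liu \cite{HuLiu}, building on Ref.~\cite{Taylor}, proposed two signatures
of $\beta$. One is a mode frequency proportional to $(1-T/T_c)^{\beta-1/2}$
in an isotropic trap. The other is a reduction of the velocity by
$1/\sqrt{2\beta+1}$ in a cylinder. Both require $T\to T_c$, and both were
derived by dropping the coupling to first sound. That coupling is known to
replace the specific heat $c_v$ by $c_p$ in the velocity of a uniform gas
\cite{Hu2010}, and likewise in the one-dimensional theory of radially
thermalized clouds \cite{Bertaina,Hou}. Numerical solutions in reduced
dimensions find that it lowers the frequencies appreciably \cite{Reduced}.
For three-dimensional motion in a trap, the coupled second-sound modes have
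been studied numerically, mainly with spherical symmetry
\cite{Taylor,He}; see the review \cite{Review}.

We obtain three results from the full equations. First, each mode of a
single scalar equation gives a spectral line of the coupled system, with an
explicit error bound [Eq.~(\ref{rms})]. Second, this error vanishes as
$T\to T_c$, uniformly in the mode number and the trap anisotropy. This
establishes the two laws of Hu and Liu with corrected amplitudes
[Eqs.~(\ref{iso}) and (\ref{cyl})]. Third, and most important, at every
fixed $0<T<T_c$ the core carries edge waves with
$\omega\propto k^{1-\beta}$ at large $k$ [Eq.~(\ref{edge})]. A limiting
ratio of two frequencies of one cloud therefore gives $\beta$
[Eq.~(\ref{ratio})].

\section{Two-fluid hydrodynamics}

As in Ref.~\cite{HuLiu}, we use the linearized dissipationless Landau
equations and the local density approximation. Let $\mu$ and $U$ be the
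chemical potential and the trap potential per unit mass, so that
$\mu(\mathbf r)=\mu_0-U(\mathbf r)$ in equilibrium. Derivatives of the
pressure $P(\mu,T)$ give the mass density $\rho=P_\mu>0$ and the entropy
density $s=P_T>0$. We write $\sigma=s/\rho$ and $\theta=\delta T$, and
denote time by $\tau$. The equations are
\begin{align}
\partial_\tau\delta\rho&=-\nabla\cdot(\rho_s\mathbf v_s+\rho_n\mathbf v_n),&
\partial_\tau\mathbf v_s&=-\nabla\delta\mu,\nonumber\\
\partial_\tau\delta s&=-\nabla\cdot(s\mathbf v_n),&
\partial_\tau\mathbf v_n&=-\nabla\delta\mu-(s/\rho_n)\nabla\theta .
\label{landau}
\end{align}

We make three assumptions.
\begin{enumerate}
\item[(i)] $P$ is continuously differentiable. Its Hessian is continuous
and positive definite up to the transition line $\mu=\mu_c(T)$ from either
side. Both a mean-field jump and the finite helium-like cusp of the
specific heat are allowed.
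\item[(ii)] The ratio $\rho_s/\rho_n$ vanishes for $\mu\le\mu_c$, and is
continuous and positive for $\mu>\mu_c$. In terms of the local reduced
temperature $t=1-T/T_c(\rho)$,
\begin{equation}
\rho_s/\rho_n=\eta\,t^{2\beta}[1+o(1)]\quad(t\to0^+),\qquad 0<\beta<1 .
\label{crit}
\end{equation}
\item[(iii)] $U$ is smooth, the superfluid core $S=\{\mu>\mu_c\}$ is
bounded, and $\nabla U\ne0$ on its surface. For a cylinder, integrals are
taken over one axial period.
\end{enumerate}
At unitarity $T_c\propto\rho^{2/3}$, so that
$t\simeq2(\mu-\mu_c)/(3c_T^2)$ with $c_T^2=\rho/P_{\mu\mu}$. Thus $t$
vanishes linearly with the depth $x$ below the surface of the core.

Eliminating the velocities gives two equations for $X=(\delta\mu,\theta)$,
as in Ref.~\cite{He}:
\begin{align}
\partial_\tau^2(P_{\mu\mu}\delta\mu+P_{\mu T}\theta)
 &=\nabla\cdot(\rho\nabla\delta\mu+s\nabla\theta),\nonumber\\
\partial_\tau^2(P_{\mu T}\delta\mu+P_{TT}\theta)
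 &=\nabla\cdot\left(s\nabla\delta\mu+\frac{s^2}{\rho_n}\nabla\theta\right).
\label{wave}
\end{align}
Their weak form is $N(\ddot X,Y)+Q(X,Y)=0$ for all $Y$, where $N$ and $Q$
are the Hermitian forms with diagonal values
\begin{align}
N[X]&=\int\left[P_{\mu\mu}|\delta\mu|^2
 +2P_{\mu T}\,\mathrm{Re}(\delta\mu^*\theta)+P_{TT}|\theta|^2\right],\\
Q[X]&=\int\rho\,|\nabla h-\theta\nabla\sigma|^2+\int_S K|\nabla\theta|^2 .
\label{Q}
\end{align}
Here $h=\delta\mu+\sigma\theta=\delta P/\rho$ and
$K=\rho\sigma^2\rho_s/\rho_n$. We used
$\nabla\delta\mu+\sigma\nabla\theta=\nabla h-\theta\nabla\sigma$.

A field is admissible if $N$ and $Q$ are finite, with $h$ weakly
differentiable in the whole cloud and $\theta$ in $S$. This choice gives
the physical conditions at the surface of the core: the pressure and the
normal components of the mass and entropy currents are continuous. The
temperature may jump there, a point to which we return in
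Sec.~\ref{sec:heat}. Since $\nabla\sigma$ is locally bounded, $Q$ is
closed in the norm $N^{1/2}$. It defines a self-adjoint operator
$\mathcal L\ge0$, and Eq.~(\ref{wave}) reads $\ddot X=-\mathcal LX$. This
operator contains first sound, second sound and the buoyancy waves of the
normal shell.

A perturbation $\Phi$ with $N[\Phi]=1$, released from rest, evolves as
$X(\tau)=\cos(\tau\sqrt{\mathcal L})\Phi$. Its line shape is the
probability measure $W$ on $\omega\ge0$ defined by
\begin{equation}
N(\Phi,X(\tau))=\int\cos\omega\tau\,dW(\omega).
\end{equation}
We work with $W$ because it remains meaningful when second sound
hybridizes with other modes.

\section{Second sound coupled to first sound}
\label{sec:bound}

The surface of the core is an equipotential, so $\sigma$ has a constant
value $\sigma_c$ on it. In the core we use the variables $\theta$ and
$u=\delta\mu+\sigma_c\theta$, and define
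\begin{gather}
\Delta=\sigma-\sigma_c,\qquad G=K+\rho\Delta^2,\nonumber\\
A=P_{\mu\mu},\qquad B=P_{\mu T}-\sigma_cP_{\mu\mu},\qquad
C=P_{TT}-2\sigma_cP_{\mu T}+\sigma_c^2P_{\mu\mu}.
\end{gather}
Since $\Delta=O(x)$ and $\beta<1$, the ratio $G/K$ is bounded and tends to
one at the surface. There $u=0$ means $\delta P=0$, so $C$ takes the value
$C_c=\rho c_p/T$, with $c_p$ the specific heat per unit mass.

The integrands of $Q$ and $N$ in the core are
\begin{equation}
\hat Q=\rho|\nabla u+\Delta\nabla\theta|^2+K|\nabla\theta|^2,\qquad
\hat N=A|u|^2+2B\,\mathrm{Re}(u^*\theta)+C|\theta|^2 .
\label{dens}
\end{equation}
Minimizing them over $\nabla\theta$ and $\theta$, respectively, gives
\begin{equation}
\hat Q\ge\frac{\rho K}{G}|\nabla u|^2,\qquad
\hat N\ge\frac{AC-B^2}{C}|u|^2 .
\label{point}
\end{equation}
Setting $u=0$ in Eq.~(\ref{dens}) leads to the scalar problem
\begin{equation}
\Omega^2C\varphi=-\nabla\cdot(G\nabla\varphi)\quad\text{in }S,
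\label{scalar}
\end{equation}
with zero flux at the surface.

This problem has a discrete spectrum. Along a normal to the surface, for
$x<x'$,
\begin{equation}
|\varphi(x)|^2\le2|\varphi(x')|^2
+2\int_x^{x'}y^{-2\beta}dy\int_x^{x'}y^{2\beta}|\partial_y\varphi|^2dy .
\label{hardy}
\end{equation}
Average $x'$ over a fixed interior layer. For $\beta<1$ the first integral
is an integrable function of $x$. Functions of bounded norm and energy
therefore have uniformly small weight near the surface, and Rellich's
theorem in the interior gives compactness.

We now compare Eq.~(\ref{scalar}) with the full dynamics. Take $\Omega>0$
and any $\varphi$ of finite energy with $\int_SC|\varphi|^2=1$. Let $\Phi$
be the field with $u=0$ and $\theta=\varphi$ in $S$, and zero outside. It
is admissible: $h=\Delta\,\varphi$ has a square-integrable gradient in $S$,
and $h/x$ is square integrable, so extension by zero creates no jump in $h$.
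Also $N[\Phi]=1$. Define the residuals of the full and scalar equations,
\begin{equation}
\mathcal R(Y)=Q(\Phi,Y)-\Omega^2N(\Phi,Y),\qquad
\mathcal R_0(\psi)=\int_S\left(G\nabla\varphi^*\cdot\nabla\psi
-\Omega^2C\varphi^*\psi\right).
\end{equation}
Let $Y$ be any admissible field, with components $(u,\theta)$ in the core.
For any real constant $b$, Eq.~(\ref{dens}) gives the identity
\begin{equation}
\mathcal R(Y)=\mathcal R_0(\theta+bu)
+\int_S(\rho\Delta-bG)\nabla\varphi^*\cdot\nabla u
-\Omega^2\int_S(B-bC)\varphi^*u .
\label{identity}
\end{equation}
The coupling $B$ is not small. The purpose of the shift by $bu$ is to
absorb most of it into $\mathcal R_0$, which vanishes for an eigenfunction.

Introduce the dimensionless quantities
\begin{equation}
E_1=\frac{(\rho\Delta-bG)^2}{\rho K},\qquad
E_2=\frac{(B-bC)^2}{AC-B^2},\qquad
\epsilon^2=\int_S\left(E_1\frac{G|\nabla\varphi|^2}{\Omega^2}
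+E_2\,C|\varphi|^2\right),
\label{eps}
\end{equation}
and the norm $\|Y\|_\Omega^2=Q[Y]+\Omega^2N[Y]$. By Eq.~(\ref{point}) and
the Cauchy--Schwarz inequality, the last two terms of
Eq.~(\ref{identity}) together have modulus at most
$\epsilon\Omega\|Y\|_\Omega$. Suppose that $\varphi$ solves
Eq.~(\ref{scalar}) to accuracy $\epsilon'$, meaning that for all $\psi$
\begin{equation}
|\mathcal R_0(\psi)|\le\epsilon'\Omega
\left[\int_S\left(G|\nabla\psi|^2+\Omega^2C|\psi|^2\right)\right]^{1/2}.
\label{approx}
\end{equation}
For $\psi=\theta+bu$ the square root is at most $M\|Y\|_\Omega$, where $M$
depends only on $b$ and the equilibrium profiles. This follows from
Eqs.~(\ref{dens}) and (\ref{point}), assumption (i) and the boundedness of
$G/K$. Hence
\begin{equation}
|\mathcal R(Y)|\le(\epsilon+M\epsilon')\,\Omega\|Y\|_\Omega .
\label{defect}
\end{equation}

Now choose $Y=(\mathcal L+\Omega^2)^{-1}(\mathcal L-\Omega^2)\Phi$, which
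is admissible because it is a bounded function of $\mathcal L$ applied to
$\Phi$. By the spectral theorem, $\mathcal R(Y)$ and $\|Y\|_\Omega^2$ both
equal the integral $I$ below. Equation~(\ref{defect}) therefore gives
\begin{equation}
I\equiv\int\frac{(\omega^2-\Omega^2)^2}{\omega^2+\Omega^2}\,dW
\le(\epsilon+M\epsilon')^2\Omega^2 .
\label{I}
\end{equation}
The integrand is at least $(\omega-\Omega)^2$. For an eigenfunction of
Eq.~(\ref{scalar}) we have $\epsilon'=0$ and
$\int_SG|\nabla\varphi|^2=\Omega^2$. We arrive at our first result,
\begin{equation}
\left[\int(\omega-\Omega)^2dW\right]^{1/2}\le\epsilon\,\Omega,\qquad
\epsilon^2\le\sup_SE_1+\sup_SE_2 .
\label{rms}
\end{equation}
The last expression depends only on the thermodynamic functions between
$\mu_c$ and the largest $\mu$ in the cloud. It is the same for all modes
and trap shapes, and no nonresonance condition is needed. In the time
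domain, Eq.~(\ref{rms}) implies
$N[X(\tau)-\Phi\cos\Omega\tau]^{1/2}\le\epsilon\Omega\tau$.

An isolated eigenfrequency is located more accurately. Suppose that, in the
symmetry sector of $\Phi$, the only spectrum in
$|\omega^2-\Omega^2|<g\Omega^2$ is one eigenvalue $\omega_*^2$. Outside this
interval $\omega^2+\Omega^2\le(1+2/g)|\omega^2-\Omega^2|$. The outside
therefore contributes at most $(1+2/g)I$ to $\int|\omega^2-\Omega^2|dW$, and
has weight at most $(1+2/g)\epsilon^2/g$. Since
$\int\omega^2dW=Q[\Phi]=\Omega^2$, we get, at fixed $g$,
\begin{equation}
\omega_*=\Omega\,[1+O(\epsilon^2)] .
\label{second}
\end{equation}

As a check, consider a uniform superfluid, where we may replace $\sigma_c$
by $\sigma$ and take $b=B/C$. Then $\Omega=c_2k$ and
$\epsilon^2=(\gamma-1)c_2^2/(\gamma c_T^2)$, with
\begin{equation}
c_2^2=\frac{T\sigma^2\rho_s}{c_p\,\rho_n},\qquad
\gamma=\frac{c_p}{c_v}=\frac{AC}{AC-B^2}.
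\label{c2}
\end{equation}
This $\epsilon^2$ equals the known leading relative reduction of the
squared velocity below $c_2^2$ \cite{Hu2010,Review}.

From now on $b$ is the value of $B/C$ at the surface of the core. Then
$E_1$ and $E_2$ are bounded in $S$, and as the local $t$ tends to zero,
\begin{equation}
E_1=O(t^{2\beta}+t^{2-2\beta}),\qquad E_2\to0 .
\label{small}
\end{equation}
So $\epsilon$ is small whenever a mode lives where $t$ is small. This
happens when the whole core is nearly critical, and also when the mode is
confined near the surface.

\section{Second sound near the transition temperature}

Take $U=(\omega_\perp^2r_\perp^2+\omega_z^2z^2)/2$, and let the central
reduced temperature $t_0$ tend to zero. By the scale invariance of the
unitary gas we may hold $T$ fixed and let $\mu_0\to\mu_c$. The core has
radii $R_i^2\simeq3c_T^2t_0/\omega_i^2$. Equation~(\ref{small}) gives
$\epsilon\to0$ for all modes at once. Moreover, uniformly in the core,
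\begin{equation}
C=C_c[1+o(1)],\qquad
G=C_c\,c_2^2\,(1-\tilde r^2)^{2\beta}[1+o(1)],
\end{equation}
where $\tilde r^2=r_\perp^2/R_\perp^2+z^2/R_z^2$ and $c_2$ is the velocity
(\ref{c2}) at the center. The min--max principle then gives
\begin{equation}
\Omega_j=\tilde\omega_j\,\frac{c_2}{R_\perp}\,[1+o(1)],
\label{near}
\end{equation}
uniformly in $j$ and in the aspect ratio. Here $\tilde\omega_j^2$ are the
nonzero eigenvalues of $-\nabla\cdot(1-\tilde r^2)^{2\beta}\nabla$ with
lengths in units of $R_\perp$, the operator studied in Ref.~\cite{HuLiu}.

\subsection{Isotropic traps}

By Eqs.~(\ref{rms}) and (\ref{near}), the coupled system has lines of
vanishing relative width at
\begin{equation}
\omega_j=\tilde\omega_j\sqrt{\mathcal D/\gamma}\;t_0^{\beta-1/2}\,
\omega_\perp[1+o(1)],\qquad
\mathcal D=\frac{\eta T\sigma^2}{3c_vc_T^2},
\label{iso}
\end{equation}
with all coefficients taken just below the transition. For $\beta<1/2$
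these lines sweep through the first-sound spectrum, and the statement holds
also at the crossings.

The constant $\mathcal D$ is that of Hu and Liu, whose formula lacks
$\gamma$. Their ansatz $\delta\rho=0$ means $u=-B\theta/A$, which replaces
$C$ by $C-B^2/A=\rho c_v/T$. It carries a pressure oscillation, which first
sound removes from the small core in much less than one period. With their
estimate $\gamma\simeq1.4$, Eq.~(\ref{iso}) lowers the frequencies by
$15\%$ and raises the $\eta$ inferred from a given frequency by $40\%$.
Reference~\cite{HuLiu} reports agreement with a variational calculation at
$\beta=1/2$. We have not repeated that calculation; Eq.~(\ref{iso})
concerns the exact limit $t_0\to0$.

\subsection{Highly elongated traps}

For $\omega_z=0$ the modes vary as $e^{ikz}$. At $k=0$ the lowest solution
of Eq.~(\ref{scalar}) is a constant, with an isolated eigenvalue zero.
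First-order perturbation theory in $k^2$, together with
$d^2r_\perp\propto d\mu$, gives the slope $c$ of the lowest branch:
\begin{equation}
c^2=\frac{\int_{\mu_c}^{\mu_0}G\,d\mu}{\int_{\mu_c}^{\mu_0}C\,d\mu},
\qquad
c=\frac{c_2}{\sqrt{2\beta+1}}\,[1+o(1)]\quad(t_0\to0).
\label{cyl}
\end{equation}
The first expression applies at every temperature, and Eq.~(\ref{rms})
bounds its error as a description of the coupled line, uniformly as
$k\to0$. The second is asymptotically exact. It confirms the geometric
factor of Ref.~\cite{HuLiu}, again with $c_p$ in place of $c_v$. As in that
work, radial heat conduction is taken to be slow. References
\cite{Bertaina,Hou} treat the opposite regime.

\section{Second sound near the edge of the superfluid}

We now fix any temperature $0<T<T_c$. The center of the cloud may be far
from critical. Near a point of the surface of the core we still have
\begin{equation}
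C=C_c[1+o(1)],\qquad G=C_c\,a^2x^{2\beta}[1+o(1)],\qquad
a^2=\frac{\eta T\sigma_c^2}{c_p}
\left(\frac{2|\nabla U|}{3c_T^2}\right)^{2\beta}.
\label{a}
\end{equation}
With these leading coefficients and a flat surface, the function
$e^{i\mathbf k\cdot\mathbf r_\parallel}f(kx)$ solves Eq.~(\ref{scalar})
with $\Omega^2=\lambda\Lambda$, where $\Lambda=a^2k^{2-2\beta}$, provided
that
\begin{equation}
-(y^{2\beta}f')'+y^{2\beta}f=\lambda f\quad(y>0),\qquad
y^{2\beta}f'\to0\quad(y\to0).
\label{model}
\end{equation}
The spectrum $0<\lambda_0<\lambda_1<\dots$ depends only on $\beta$. It is
discrete by Eq.~(\ref{hardy}) and the growth of $y^{2\beta}$, which also
makes the eigenfunctions $f_n$ decay exponentially. It is simple because
the Wronskian $y^{2\beta}(f\tilde f'-\tilde ff')$ of two eigenfunctions
with the same eigenvalue is constant and integrable, hence zero.

This scaling is familiar for waves in a medium with a power-law velocity
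profile. It is used to measure elastic exponents of granular packings
\cite{Granular}, and related degenerate operators describe gas planets
\cite{Planets}. For $\beta=1/2$ one has $f_n=e^{-y}L_n(2y)$ and
$\lambda_n=2n+1$, as for the surface modes of a zero-temperature condensate
\cite{BEC}. A different interfacial second sound, with linear dispersion,
was predicted for helium carrying a steady heat current \cite{Weichman}.
Our task is to show that the solutions of Eq.~(\ref{model}) give modes of
the coupled, compressible and stratified two-fluid system in equilibrium.

\subsection{Traps of arbitrary shape}
\label{sec:packet}

Choose coordinates $(\mathbf r_\parallel,x)$ whose metric is Euclidean at
the given surface point, and let $R$ be the size of the core. Put
$F=e^{i\mathbf k\cdot\mathbf r_\parallel}f_n(kx)$ and
$\Omega^2=\lambda_n\Lambda$. Let $\varphi=\chi F$, where $\chi$ is a smooth
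cutoff of width $(R/k)^{1/2}$ and the amplitude of $F$ is fixed by
normalization.

As $k\to\infty$ the support shrinks to a point. Replacing $G$, $C$ and the
metric by their leading forms thus changes $\epsilon'$ in
Eq.~(\ref{approx}) by $o(1)$. After this replacement $F$ is an exact
solution. Testing its equation with $\chi\psi$ leaves
\begin{equation}
\mathcal R_0(\psi)=\int G\,\nabla\chi\cdot(F^*\nabla\psi-\psi\nabla F^*).
\end{equation}
On the support of $\chi$, the substitution $y=kx$ gives
$\int G|F|^2=O(\Omega^2/k^2)$ and
$\int G^2|\nabla F|^2/C=O(\Omega^4/k^2)$. This term therefore contributes
$O(\max|\nabla\chi|/k)=O((kR)^{-1/2})$ to $\epsilon'$. Finally,
$\int G|\nabla\varphi|^2=O(\Omega^2)$, so $\epsilon\to0$ by
Eq.~(\ref{small}).

Equation~(\ref{I}) now shows that the packet has, in the full two-fluid
system, a line of vanishing relative width at
\begin{equation}
\omega_n(k)=\sqrt{\lambda_n(\beta)}\;a\,k^{1-\beta}\,[1+o(1)],
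\qquad kR\to\infty .
\label{edge}
\end{equation}
This is our main result. It holds for each $n$, at every point of the
surface of the core, in any trap and at any fixed $0<T<T_c$.

\subsection{Isotropic and highly elongated traps}

In symmetric traps Eq.~(\ref{edge}) describes true eigenfrequencies, and we
can show that there are no others on this scale. Let $R$ be the radius of
the core. In a cylinder we take axisymmetric fields proportional to
$e^{ikz}$. In a sphere we fix a spherical harmonic of degree $l$ and set
$k=\sqrt{l(l+1)}/R$. In this subsection only, we enclose the cloud by a
rigid wall at any fixed radius larger than $R$. This removes the far tail
of the normal gas, where the buoyancy frequency is unbounded.

We first find the eigenvalues of Eq.~(\ref{scalar}). Cut the core at a
small depth $d$. Neumann and Dirichlet conditions on the cut give lower and
upper bounds. In the part $x>d$ the tangential gradient alone makes all
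eigenvalues at least a constant times $k^2$, which is much larger than
$\Lambda$. In the part $x<d$, the substitution $y=kx$ turns the Rayleigh
quotient into $\Lambda$ times that of Eq.~(\ref{model}) on $(0,kd)$, up to
a factor that tends to one as $d\to0$. Because the potential $y^{2\beta}$
is confining, the eigenvalues on this interval converge to $\lambda_n$ for
either end condition. Letting $k\to\infty$ and then $d\to0$ gives
\begin{equation}
\Omega_n^2/\Lambda\to\lambda_n .
\label{scalarlimit}
\end{equation}

Next we show that $\epsilon\to0$ for these modes. The same tangential bound
gives $\int_{x>d}C|\varphi|^2=O(k^{-2\beta})$ for every fixed $d$. Let
$\chi$ now be a fixed radial cutoff, zero for $x<d$ and one for $x>2d$.
Testing Eq.~(\ref{scalar}) with $\chi^2\varphi$ gives
\begin{equation}
\int\chi^2G|\nabla\varphi|^2
=\Omega_n^2\int\chi^2C|\varphi|^2+O(\Omega_n)=o(\Omega_n^2).
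\end{equation}
Both weights in Eq.~(\ref{eps}) therefore concentrate at the surface, where
$E_1$ and $E_2$ vanish. By Eq.~(\ref{rms}), $\mathcal L$ has spectrum at
$[\lambda_n+o(1)]\Lambda$.

It remains to count this spectrum. Fix $\zeta>0$. Choose $\delta>0$ so that
$[\zeta-3\delta,\zeta+3\delta]$ contains neither zero nor any
$\lambda_n\ne\zeta$. Let $V$ be the spectral subspace of $\mathcal L$ with
$|\omega^2/\Lambda-\zeta|\le\delta$, and take $X\in V$ with $N[X]=1$. Since
$\nabla\sigma$ is radial, the tangential part of the first term in
Eq.~(\ref{Q}) gives
\begin{equation}
k^2\int|h|^2\le\mathrm{const}\times Q[X]=O(\Lambda).
\end{equation}
Thus $h\to0$ in the mean square. For a field with $h=0$ and temperature
$\psi$, the form $N$ equals $\|\psi\|^2\equiv\int C_p|\psi|^2$, where
$C_p=\rho c_p/T$ is the local value. It follows that $\|\theta\|\to1$.

Use such a field as $Y$ in the inequality
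$|Q(X,Y)-\zeta\Lambda N(X,Y)|\le\delta\Lambda\|\psi\|$. The first term of
Eq.~(\ref{Q}) contributes $O(\Lambda^{1/2})\|\psi\|$, because
$\nabla\sigma$ is bounded inside the wall. The part of
$\zeta\Lambda N(X,Y)$ containing $h$ is $o(\Lambda)\|\psi\|$. For large
$k$, uniformly on $V$, we obtain
\begin{equation}
\left|\int_SK\nabla\theta^*\cdot\nabla\psi
-\zeta\Lambda\int C_p\theta^*\psi\right|
\le2\delta\Lambda\,\|\theta\|\,\|\psi\| .
\end{equation}
This says that $\|(L_p-\zeta\Lambda)\theta\|\le2\delta\Lambda\|\theta\|$,
where $L_p$ equals $-C_p^{-1}\nabla\cdot K\nabla$ in the core and zero in
the shell. The map $X\mapsto\theta$ is injective on $V$. Hence $\dim V$ is
at most the number of eigenvalues of $L_p/\Lambda$ within $2\delta$ of
$\zeta$. Otherwise some nonzero $\theta$ would be orthogonal to all the
corresponding eigenfunctions and would violate the inequality. Since $K$
and $C_p$ have the same leading forms (\ref{a}) as $G$ and $C$, the core
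eigenvalues of $L_p$ also obey Eq.~(\ref{scalarlimit}). So $\dim V\le1$ if
$\zeta$ is one of the $\lambda_n$, and $\dim V=0$ otherwise.

Any interval $[\zeta_1,\zeta_2]\subset(0,\infty)$ is covered by finitely
many such neighborhoods. Let its end points differ from all $\lambda_n$. We
conclude that, for large $k$, the spectrum of the sector in
$[\zeta_1\Lambda,\zeta_2\Lambda]$ consists of exactly one simple eigenvalue
$\omega_n^2(k)$ for each $\lambda_n$ in the interval. It satisfies both
Eq.~(\ref{edge}) and Eq.~(\ref{second}). In particular,
\begin{equation}
\beta=1-\lim_{k\to\infty}\log_2\frac{\omega_n(2k)}{\omega_n(k)},
\label{ratio}
\end{equation}
with $l$ in place of $k$ for a sphere. The temperature, the amplitude
$\eta$ and the equation of state all drop out of this limit. The frequency
ratio tends to $1.59$ for $\beta=1/3$ and to $1.41$ in mean-field theory.

The amplitude of the lowest branch for $\beta=1/3$ can be enclosed
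analytically. The operator in Eq.~(\ref{model}) multiplies the trial
function $e^{-y^{4/3}/2}$ by $2/3+y^{2/3}-4y^{4/3}/9$. With
$q=\Gamma(5/4)/\Gamma(3/4)$, its mean and variance in this state are
\begin{equation}
\bar\lambda=\frac13+q\simeq1.0730,\qquad
v=\frac4{27}+\frac34-q^2-\frac{4q}{9}\simeq0.0223 .
\end{equation}
A Neumann cut at $y^{2/3}=1.6$ shows that $\lambda_1\ge1.6$. Indeed, the
potential exceeds $1.6$ outside the cut. Inside, even without the
potential, the second eigenvalue is $(2j/4.8)^2>1.7$, where $j>\pi$ is the
first positive zero of the Bessel function $J_{3/4}$. The variational
principle and Temple's inequality \cite{RS} give
$\bar\lambda-v/(1.6-\bar\lambda)\le\lambda_0\le\bar\lambda$, so that
\begin{equation}
1.01<\sqrt{\lambda_0(1/3)}<1.04 .
\end{equation}

\subsection{Heat conduction}
\label{sec:heat}

The ideal modes have a temperature jump at the surface of the core, which
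any thermal conductivity $\kappa$ will smooth out. We check that this does
not destroy them. Add $\nabla\cdot(\kappa\nabla\theta)/T$ to the entropy
equation in (\ref{landau}). To allow a critical divergence, assume
$\kappa/(\rho c_p)\le D_0|x|^{-p}$ near the surface, with $0\le p<1$, and
define the length $x_0=(D_0/a)^{1/(1+\beta+p)}$. For a cloud released from
rest, $\Psi=\int_0^\tau X\,d\tau'$ obeys
\begin{equation}
N(\ddot\Psi,Y)+H(\dot\Psi,Y)+Q(\Psi,Y)=0,\qquad
H[X]=\int\frac{\kappa}{T}|\nabla\theta|^2 .
\end{equation}

In the packet of Sec.~\ref{sec:packet}, replace $f_n(y)$ by $f_n(\delta)$
for $0<y<\delta$, and continue it linearly to zero at $y=-\delta$. Keep
$u=0$ on both sides, and call the result $\tilde\Phi$. The change of the
profile tends to zero in norm and energy as $\delta\to0$, because
$\delta|f_n(\delta)|^2\to0$ by Eq.~(\ref{hardy}). On the normal side
$G=O(x^2)$, which adds only $O(1)\ll\Omega^2$ to $Q$. So
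$\|\tilde\Phi-\Phi\|_\Omega/\Omega$ can be made arbitrarily small by taking
$\delta$ small and then $k$ large. By Eq.~(\ref{defect}), the residual of
$\tilde\Phi$ then satisfies
$|\mathcal R(Y)|\le\tilde\epsilon\,\Omega\|Y\|_\Omega$ with
$\tilde\epsilon$ arbitrarily small. At fixed $\delta$ the new profile has
bounded slope, so
\begin{equation}
H[\tilde\Phi]=O(D_0k^{2+p})=\Omega\;O\!\left((kx_0)^{1+\beta+p}\right).
\end{equation}

Let $X(0)=\tilde\Phi$ and $Z=\Psi-\tilde\Phi\sin(\Omega\tau)/\Omega$.
Testing the equation for $Z$ with $\dot Z$ gives
\begin{equation}
\frac12\frac{d}{d\tau}\left(N[\dot Z]+Q[Z]\right)
=-H[\dot Z]-\mathrm{Re}\,H(\tilde\Phi,\dot Z)\cos\Omega\tau
-\mathrm{Re}\,\mathcal R(\dot Z)\frac{\sin\Omega\tau}{\Omega}.
\end{equation}
The first two terms on the right sum to at most $H[\tilde\Phi]/4$. Let $e$
be the maximum of $N[\dot Z]+Q[Z]$ up to time $\tau$. Since
$Z(0)=\dot Z(0)=0$, we have $\|Z\|_\Omega\le(1+\Omega\tau)\sqrt e$.
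Integrating in time, with the last term integrated by parts, gives
$e\le2\tilde\epsilon(1+\Omega\tau)^2\sqrt e+\tau H[\tilde\Phi]/2$. Hence
\begin{equation}
N[X(\tau)-\tilde\Phi\cos\Omega\tau]^{1/2}
\le2\tilde\epsilon\,(1+\Omega\tau)^2+\sqrt{\tau H[\tilde\Phi]/2}.
\end{equation}
The packet therefore oscillates at the frequency (\ref{edge}), for any
fixed number of periods and to any accuracy, when $k$ lies far enough
inside the window
\begin{equation}
1/R\ll k\ll1/x_0 .
\end{equation}

\section{Conclusions}

We have shown that the coupled two-fluid equations of a trapped superfluid
contain edge waves with $\omega\propto k^{1-\beta}$ at every temperature
below $T_c$. The critical exponent is thus fixed by the spectrum of a
single cloud. The bound behind this result also removes the decoupling
approximation from the predictions of Hu and Liu, and lowers their
frequency and velocity by the factor $\sqrt{c_v/c_p}$.

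These are asymptotic results of hydrodynamics without viscosity, and two
practical limits remain. First, a helium-like specific heat approaches its
cusp very slowly, so the limit (\ref{ratio}) is also approached slowly. The
same is true of the laws near $T_c$. Data at finite $k$ should be compared
with Eq.~(\ref{scalar}) using the measured equation of state, with the
error controlled by Eqs.~(\ref{rms}) and (\ref{second}).

Second, hydrodynamics fails at the depth that equals the local correlation
length, which dynamic scaling \cite{HH} identifies with $x_0$ in order of
magnitude. For a unitary gas well below $T_c$ a rough estimate is
$R/x_0\sim(k_FR)^{3/5}$, where $k_F$ is the Fermi wave number. This is about
$16$ for $k_FR=100$, so the window is narrow in present clouds and a precise
exponent would require larger ones. The wave-packet argument needs only a
reduced temperature that is linear in the depth, so it also applies to
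helium-4 under gravity. There the superfluid--normal interface is about
$0.1$~mm wide \cite{WHG}, and a cell some centimeters high would offer a
much wider window.

\end{document}
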